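# Nonparametric Bayesian Inference at the Parametric Rate for Stochastic Reaction-Diffusion Equations in Two and Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the reaction function of a stochastic reaction-diffusion equation with coloured noise in dimensions two and three from the Fourier modes of one trajectory. Only the resolution grows, while the domain, time horizon, diffusivity and noise level stay fixed. The intractable law of the observed modes is shown to approach, in relative entropy, that of a Galerkin system with a smoothed reaction function. The resulting conjugate posterior recovers the derivative of the reaction function with the minimax exponent, and it merges with the exact posterior. Under an explicit smoothness condition the function itself is recovered at the parametric rate in the supremum norm, and a Bernstein–von Mises theorem holds in that norm. The limit is a Brownian bridge, time-changed through the occupation density of the solution.

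## 1 Introduction

Fix $T>0$ and let $X$ solve the semi-linear SPDE
$$dX_t=\Delta X_t\,dt+f(X_t)\,dt+B\,dW_t,\qquad B=(1-\Delta)^{-\kappa/2},\qquad 0\le t\le T, \tag{1.1}$$
on the torus $\mathbb T^d$, $d\in\{2,3\}$, where $W$ is a cylindrical Wiener process. We observe the Fourier modes of $X$ with frequencies $|k|_\infty\le N$ and wish to infer the function $f:\mathbb R\to\mathbb R$ as $N\to\infty$.

Such equations are fitted to images of planar or spatial systems, for example of the actin cortex of a cell (Pasemann et al., 2021). In these dimensions the noise has to be coloured for $X$ to be a function.

Existing guarantees for a nonlinear reaction term let the system itself change. Hildebrandt and Trabs (2023) send $T$ to infinity. Gaudlitz and Reiß (2023) and Gaudlitz (2023) send the diffusivity to zero, the latter also for coloured noise in several dimensions. The closest work is that of Altmeyer and Gaudlitz (2025). For $d=1$, white noise, complete observation and a growing domain, they prove posterior contraction at the usual nonparametric rate and a Bernstein–von Mises theorem in $H^{-\rho}$, $\rho>3/2$. They leave open the analysis for coloured noise on multivariate domains, and for the exact likelihood of discretised data.

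For a fixed system and *linear* $f(x)=\vartheta x$, the results of Huebner and Rozovskii (1995) show that $\vartheta$ can be estimated consistently precisely when $d\ge2$; see Altmeyer, Tiepner and Wahl (2024) for local measurements. The rate is $n^{-1/2}$, where
$$n=n_N=\sum_{0<|k|_\infty\le N}\frac1{2|k|^2}\sim\begin{cases}\log N,&d=2,\\ N,&d=3.\end{cases} \tag{1.2}$$
The nonlinear extensions of this spectral approach concern the diffusivity (Cialenco and Glatt-Holtz, 2011; Pasemann and Stannat, 2020). Pasemann et al. (2021) include finitely many reaction parameters and show that their estimators are bounded in probability.

We show that a nonlinear $f$, known only to be Hölder smooth, can be estimated *uniformly at the same rate $n^{-1/2}$ as the single parameter $\vartheta$*. The reason is that the information about a perturbation $g$ of $f$ is $n\int (g')^2L$, where $L$ is the occupation density of $X$. In effect the data reveal $f'$ in white noise. Recovering $f$ then resembles estimating a distribution function, for which Castillo and Nickl (2014) proved Bayesian Donsker theorems. We obtain a Bernstein–von Mises theorem in $C([0,1])$, credible bands with exact asymptotic coverage, and the minimax exponent for $f'$. To our knowledge no nonparametric procedure was previously known to be consistent for a fixed system.

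The main obstacle is that the observed modes do not satisfy a closed equation, and the contribution of the other modes is not small in the Cameron–Martin norm. We average $f$ over those modes, as in the optimal prediction method of Chorin, Kupferman and Levy (2000). We then prove that this changes the law of the whole observed path by only $O(N^{d-6})$ in relative entropy. The proof bounds a bias by a mutual information, an idea found in Russo and Zou (2016), using the duality of Bobkov and Götze (1999). The information is computed by a form of the paralinearisation of Bony (1981).

Section 2 contains the results and a discussion. Section 3 proves the approximation of the likelihood, and Section 4 analyses the posterior. The lower bounds are proved in Appendix A and the probabilistic results in Appendix B.

## 2 Main results

### 2.1 Basic notation

The torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carries normalised Lebesgue measure, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mathbb T^d)$. The norm of $L^p([0,T]\times\mathbb T^d)$ is $\|\cdot\|_p$, and for $p=2$ this space is called $\mathfrak H$. The projection onto the frequencies $|k|_\infty\le N$ is $S_N$, and $\Gamma=B^{-1}S_N$.

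For functions on $\mathbb R$ put
$$(g,h)_1=\int g'h',\qquad |g|_1=(g,g)_1^{1/2},\qquad |g|_{1+\theta}=\|g\|_{H^{1+\theta}(\mathbb R)}\quad(\theta>0).$$
Let $H^1_0$ consist of the functions in $H^1(\mathbb R)$ that vanish outside $(0,1)$. For $R\ge1$ and $\beta>1$ set
$$\mathcal L_R=\{f\in H_0^1:\|f'\|_\infty\le R\},\qquad \Theta_{\beta,R}=\{f\in\mathcal L_R:\|f\|_{C^\beta([0,1])}\le R\}.$$
These classes contain the Fisher–KPP and Nagumo nonlinearities, cut off outside $[0,1]$.

Constants in $\lesssim$ and $\sim$ depend neither on $N$ nor on the choice of $f$ within its class. The letter $\mathcal C$ denotes random variables that are bounded in probability, uniformly in $N$ and $f\in\mathcal L_R$. Stable convergence means convergence in law jointly with every random variable of the original probability space.

### 2.2 SPDE and likelihood

The following assumption is in force throughout.

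**Assumption 2.1.** We have $\kappa=\alpha-1+d/2$ for some $0<\alpha<1$. The deterministic initial value $X_0\in C^2(\mathbb T^d)$ satisfies
$$|\{y:|X_0(y)-x|\le\delta\}|\sim\delta,\qquad x\in[0,1],\ 0<\delta\le1. \tag{2.1}$$

The noise covariance then has a singularity of order $|y|^{-(2-2\alpha)}$. This covers all Riesz-type singularities that give a function-valued solution (Dalang, 1999). Condition (2.1) holds if every $x\in[0,1]$ is attained by $X_0$ and is a regular value, as for $X_0(y)=2\cos y_1$. It serves only to ensure that $X$ explores $[0,1]$.

For $f\in\mathcal L_R$, equation (1.1) has a unique mild solution (Da Prato and Zabczyk, 2014). We use the filtration generated by $W$ and write $\mathrm P_f$ for the underlying probability. The observation is
$$U=(S_NX_t)_{0\le t\le T},$$
and its law is $\mathrm P^N_f$. Its likelihood involves an infinite-dimensional nonlinear filter.

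For $f=0$, the unobserved part of $X_t(y)$ has variance
$$\sigma_N^2(t)=\sum_{|k|_\infty>N}(1+|k|^2)^{-\kappa}\,\frac{1-e^{-2|k|^2t}}{2|k|^2}.$$
Define $g^N_t(x)=\mathrm E[g(x+\sigma_N(t)\zeta)]$ with $\zeta$ standard normal. Let $\mathrm Q_f^N$ be the law of the finite-dimensional diffusion
$$dU_t=\Delta U_t\,dt+S_Nf^N_t(U_t)\,dt+S_NB\,dW_t,\qquad U_0=S_NX_0. \tag{2.2}$$
With $\Phi(g)_t=\Gamma g^N_t(U_t)$, its log-likelihood is the explicit quadratic functional
$$\ell_N(g)=\log\frac{d\mathrm Q^N_g}{d\mathrm Q^N_0}=\int_0^T\langle\Phi(g)_t,B^{-1}(dU_t-\Delta U_t\,dt)\rangle-\frac12\|\Phi(g)\|_2^2.$$

**Theorem 2.2 (Approximation of the likelihood).** Let $d\ge2$ be arbitrary. There is a constant $C=C(d,\alpha,T,X_0)$ such that the following hold for all $R\ge1$ and $f\in\mathcal L_R$, with $\delta_N=CR^3N^{d/2-3}$.

(a) $\mathrm{KL}(\mathrm P_f^N\,\|\,\mathrm Q_f^N)\le\delta_N^2$.

(b) For $1\le x\le1/\delta_N$,
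$$(\mathrm P_f^N+\mathrm Q_f^N)\Big(\Big|\log\frac{d\mathrm P_f^N}{d\mathrm Q_f^N}\Big|>2x^{3/2}\delta_N\Big)\le 7e^{-x/2}.$$

*Proof.* See Section 3. ∎

For $d\le5$ the two laws therefore merge in total variation, uniformly over $\mathcal L_R$. In particular, the two experiments are asymptotically equivalent. From now on $d\in\{2,3\}$.

### 2.3 Two posteriors for the reaction function

Fix an integer $m\ge\beta$ and let $K$ be a power of two with
$$K\sim n^\gamma,\qquad 0<\gamma<1\ \text{ if }d=2,\qquad 0<\gamma<\alpha\ \text{ if }d=3. \tag{2.3}$$
Let $V_K\subset H_0^1$ consist of the functions that are polynomials of degree at most $m$ on each cell $[i/K,(i+1)/K]$. Its dimension is $mK-1$. The prior $\Pi$ is the standard Gaussian measure on the Euclidean space $(V_K,|\cdot|_1)$.

The *Galerkin posterior* is $\Pi(dg\,|\,U)\propto e^{\ell_N(g)}\Pi(dg)$. Put
$$A_N(g,h)=n^{-1}\langle\Phi(g),\Phi(h)\rangle_{\mathfrak H}.$$
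This posterior is Gaussian with precision form $nA_N+(\cdot,\cdot)_1$. Its mean $\hat f\in V_K$ solves the linear system
$$nA_N(\hat f,h)+(\hat f,h)_1=\int_0^T\langle\Phi(h)_t,B^{-1}(dU_t-\Delta U_t\,dt)\rangle,\qquad h\in V_K. \tag{2.4}$$

The *exact posterior* $\Pi^{\rm ex}(\cdot\,|\,U)$ uses a jointly measurable version of the true likelihood $d\mathrm P^N_g/d\mathrm Q_0^N$. Its prior is $\Pi$ conditioned on $\mathcal L_{\log N}$.

### 2.4 Occupation density and Fisher information

**Proposition 2.3.** For $f\in\mathcal L_R$ there is almost surely a continuous function $L$ such that
$$\int_0^T\int_{\mathbb T^d}\phi(X_t(y))\,dy\,dt=\int_{\mathbb R}\phi(x)L(x)\,dx$$
for all measurable $\phi\ge0$. For some $\varsigma\in(1/2,1)$ we have $\|L\|_{H^\varsigma(\mathbb R)}\le\mathcal C$ and $\max_{[0,1]}L^{-1}\le\mathcal C$.

The random form
$$A(g,h)=\int g'(x)h'(x)L(x)\,dx$$
is thus equivalent to $(\cdot,\cdot)_1$ on $H^1_0$. It is the limit of the normalised observed information.

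**Theorem 2.4.** Let $f\in\mathcal L_R$, $0<\theta<1/2$ and $0<s<\theta\alpha$. Put $\rho_N=n^{-1/2}$ if $d=2$ and $\rho_N=N^{-s}$ if $d=3$. Simultaneously for all $g,h\in H^{1+\theta}(\mathbb R)$,
$$|A_N(g,h)-A(g,h)|\le\mathcal C\rho_N\big(|g|_{1+\theta}|h|_1+|g|_1|h|_{1+\theta}+\rho_N|g|_{1+\theta}|h|_{1+\theta}\big).$$

Both statements are proved in Appendix B.

### 2.5 Posterior contraction

**Theorem 2.5 (Posterior contraction).** Let $\beta>1$, assume (2.3), and put $\varepsilon_N=\sqrt{K/n}+K^{1-\beta}$. For $f\in\Theta_{\beta,R}$ we have $|\hat f-f|_1=O_{\mathrm P}(\varepsilon_N)$ uniformly in $f$. For every $c_N\to\infty$,
$$\sup_{f\in\Theta_{\beta,R}}\mathrm E_f\,\Pi\big(g:|g-f|_1>c_N\varepsilon_N\,\big|\,U\big)\to0.$$

*Proof.* See Section 4. ∎

**Proposition 2.6.** Let $\beta>1$ and $\xi_N=N^\alpha\sqrt{\log N}$. For some $c>0$,
$$\liminf_{N\to\infty}\inf_{T_N}\sup_{f\in\Theta_{\beta,R}}\mathrm P_f\Big(\|T_N-f'\|_{L^2}\ge c\big(n^{-\frac{\beta-1}{2\beta-1}}+\xi_N^{1-\beta}\big)\Big)>0,$$
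$$\liminf_{N\to\infty}\inf_{T_N}\sup_{f\in\Theta_{\beta,R}}\mathrm P_f\big(\|T_N-f\|_\infty\ge c\,\xi_N^{-\beta}\big)>0,$$
where the infima run over all estimators based on $U$.

*Proof.* See Appendix A. ∎

There are two regimes for the estimation of $f'$.

- If $d=2$, or if $d=3$ and $\alpha(2\beta-1)>1$, the minimax rate is exactly $n^{-(\beta-1)/(2\beta-1)}$. It is attained with $\gamma=1/(2\beta-1)$.
- Otherwise the minimax rate is $N^{-\alpha(\beta-1)+o(1)}$, and it is approached as $\gamma\uparrow\alpha$. The limitation here is the Gaussian smoothing in (2.2).

**Theorem 2.7 (The exact posterior).** Let $f\in\Theta_{\beta,R}$ and assume (2.3). If $d=3$, assume also that $\beta\ge3/2$ and $\gamma\le1/2$. Then
$$\mathrm{TV}\big(\Pi^{\rm ex}(\cdot\,|\,U),\Pi(\cdot\,|\,U)\big)\to0\quad\text{in $\mathrm P_f$-probability.}$$

*Proof.* See Section 4. ∎

### 2.6 A Bernstein–von Mises theorem in the supremum norm

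Let $\mathbb B$ be a standard Brownian bridge independent of $W$, and define
$$\Lambda(x)=\int_0^x\frac{dz}{L(z)},\qquad \mathbb G(x)=\sqrt{\Lambda(1)}\;\mathbb B\Big(\frac{\Lambda(x)}{\Lambda(1)}\Big),\qquad0\le x\le1.$$
We write $d_{\rm BL}$ for the bounded Lipschitz distance between laws on $(C([0,1]),\|\cdot\|_\infty)$.

**Theorem 2.8 (Bernstein–von Mises).** Let $f\in\Theta_{\beta,R}$ and $K\sim n^\gamma$, where
$$\begin{array}{lll}\beta>1,&\frac1{2\beta-1}<\gamma<1,&\text{if }d=2,\\[2pt] \beta>\frac12+\frac1\alpha,&\frac1{2\beta-1}<\gamma<\frac\alpha2,&\text{if }d=3.\end{array}$$
Let $g$ be drawn from the Galerkin posterior or from the exact posterior. As $N\to\infty$:

(a) $d_{\rm BL}\big(\mathrm{Law}(\sqrt n(g-\hat f)\,|\,U),\ \mathrm{Law}(\mathbb G\,|\,X)\big)\to0$ in $\mathrm P_f$-probability.

(b) $\sqrt n(\hat f-f)\to\mathbb G$ stably in $C([0,1])$.

*Proof.* See Section 4. ∎

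**Corollary 2.9.** In this setting let $z_N$ be the posterior $\nu$-quantile of $\|g-\hat f\|_\infty$, $0<\nu<1$. Let $k_\nu$ be the $\nu$-quantile of the Kolmogorov distribution. Then $\sqrt n z_N\to k_\nu\sqrt{\Lambda(1)}$ in probability, and
$$\mathrm P_f(\|\hat f-f\|_\infty\le z_N)\to\nu.$$

*Proof.* Given $X$, the variable $\|\mathbb G\|_\infty/\sqrt{\Lambda(1)}$ has the Kolmogorov distribution. Its distribution function is continuous and strictly increasing on $(0,\infty)$, so (a) gives the convergence of the quantiles. The coverage follows from the stable convergence in (b). ∎

The limit $\mathbb G$ matches the local asymptotic minimax bound.

**Proposition 2.10.** Let $f\in\Theta_{\beta,R}$ and let $w:[0,\infty)\to[0,1]$ be continuous and nondecreasing. Then
$$\sup_G\liminf_{N\to\infty}\inf_{T_N}\sup_{g\in G}\mathrm E_{f+g/\sqrt n}\,w\big(\|\sqrt n(T_N-f)-g\|_\infty\big)\ge\mathrm E_f\,w(\|\mathbb G\|_\infty),$$
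where $G$ runs over the bounded subsets of finite-dimensional subspaces of $C_c^\infty(0,1)$.

*Proof.* See Appendix A. ∎

### 2.7 Discussion

**Comparison with dimension one.** For $d=1$ the sum (1.2) stays bounded, which is why a growing domain or a similar limit is needed there. For $d\in\{2,3\}$, Theorem 2.5 implies that distinct elements of $\Theta_{\beta,R}$ give mutually singular laws of $X$. The Girsanov likelihood of the complete path, considered in Section 2.8 of Altmeyer and Gaudlitz (2025), therefore does not exist under Assumption 2.1.

**What remains open.** For $d=3$ we obtain the parametric rate when $\beta>1/2+1/\alpha$, and Proposition 2.6 excludes it when $\beta<1/(2\alpha)$. We have not determined the exact threshold. Our results assume continuous observation in time and known $B$ and diffusivity, and the prior is not adaptive.

## 3 The entropy method and the proof of Theorem 2.2

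In this section $d\ge2$ is arbitrary, constants do not depend on $R$ or $p\ge1$, and $[\cdot]_p$ is the norm of $L^p(\mathrm P_f)$. Define the bounded residual
$$r_t=\Gamma\big(f(X_t)-f_t^N(U_t)\big),$$
so that
$$B^{-1}(dU_t-\Delta U_t\,dt)=(\Phi(f)_t+r_t)\,dt+S_N\,dW_t. \tag{3.1}$$
We shall see that conditioning on $U$ improves the natural bound on $r$ by a factor $N^{-2}$.

#### Step 1: The size of the residual

Write $X=Z+Y$, where $Z$ is the stochastic convolution (Section B.1). With $u^\perp=u-S_Nu$ we have $X=U+Z^\perp+Y^\perp$. Decompose
$$r=F(U,Z^\perp)+r',\qquad F(u,z)=\Gamma\big(f(u+z)-f^N(u)\big).$$
Since $\Gamma$ has operator norm $\lesssim N^\kappa$ and $\sigma_N\lesssim N^{-\alpha}$,
$$\|r\|_2\lesssim RN^\kappa\big(\|Z^\perp\|_2+\|Y^\perp\|_2+N^{-\alpha}\big),\qquad\|r'\|_2\lesssim RN^\kappa\|Y^\perp\|_2.$$
Young's inequality in time, applied to each mode, gives
$$\|Y^\perp\|_2\lesssim N^{-3}+N^{-2}\|f(X)^\perp\|_2\lesssim RN^{-2}.$$

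For $r'$ we need a better bound on $f(X)^\perp$. By Parseval's identity, $\|u^\perp\|_2^2$ is at most a constant times the average of $\|u(\cdot+z)-u\|_2^2$ over spatial shifts $|z|_\infty\le1/N$. Hence (B.1), (B.2) and Gaussian moment bounds give $[\|f(X)^\perp\|_2]_p\lesssim\sqrt pR^2N^{-\alpha}$. Also $[\|Z^\perp\|_2]_p\lesssim\sqrt pN^{-\alpha}$. As $\kappa-\alpha=d/2-1$, we conclude that
$$[\|r\|_2]_p\lesssim\sqrt p\,R^2N^{d/2-1},\qquad[\|r'\|_2]_p\lesssim\sqrt p\,R^3N^{d/2-3}. \tag{3.2}$$

#### Step 2: Information about the unobserved modes

Let $\mu$ be the law of $Z^\perp$ on $\mathfrak H$, let $\mu_U$ be its conditional law given $U$, and put $H=\mathrm{KL}(\mu_U\|\mu)$.

**Lemma 3.1.** $[H]_p\lesssim pR^4N^{d-2}$.

*Proof.* Define $\tilde{\mathrm P}$ by
$$D=\frac{d\mathrm P_f}{d\tilde{\mathrm P}}=\exp\Big(\int_0^T\langle r_t,dW_t\rangle+\frac12\|r\|_2^2\Big).$$
By Girsanov's theorem, $\tilde W=W+\int_0^\cdot r_t\,dt$ is a cylindrical Wiener process under $\tilde{\mathrm P}$. By (3.1), $U$ is the strong solution of (2.2) driven by $S_N\tilde W$. On the other hand, $Z^\perp$ is a functional of $W^\perp=\tilde W^\perp$. Thus $(U,Z^\perp)$ has law $\mathrm Q_f^N\otimes\mu$ under $\tilde{\mathrm P}$.

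Put $D_U=(d\mathrm P_f^N/d\mathrm Q_f^N)(U)$. Conditionally on $U$, the density of $\mathrm P_f$ with respect to $\tilde{\mathrm P}$ is $D/D_U$. The data processing inequality gives
$$0\le H\le\mathrm E_f[\log D\,|\,U]-\log D_U.$$
Since $\mathrm E_f[1/D_U]=1$, we have $\mathrm P_f(-\log D_U>x)\le e^{-x}$, and so $[(\log D_U)_-]_p\le p$. The Burkholder–Davis–Gundy inequality gives
$$[\log D]_p\lesssim\sqrt p\,[\|r\|_2]_p+[\|r\|_2]_{2p}^2.$$
Now apply (3.2). ∎

#### Step 3: Conditional averages of the residual

**Lemma 3.2.** (a) $\big[\|\mathrm E_f[r\,|\,U]\|_2^2\big]_p\lesssim pR^6N^{d-6}$.

(b) If $\mathcal P$ is a $\sigma(U)$-measurable orthogonal projection in $\mathfrak H$ of rank at most $k$, then
$$\mathrm E_f\|\mathcal Pr\|_2\lesssim R^3\big(N^{d/2-3}+\sqrt kN^{-2}\big).$$

*Proof.* The map $h\mapsto\int_0^\cdot e^{(\cdot-u)\Delta}Bh_u^\perp\,du$ has norm at most $N^{-2-\kappa}$ on $\mathfrak H$. Thus $\mu$ is a centred Gaussian measure whose covariance operator has norm at most $N^{-4-2\kappa}$.

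For fixed $u$, the map $F(u,\cdot):\mathfrak H\to\mathfrak H$ is Lipschitz with constant $\lesssim RN^\kappa$. It has mean zero under $\mu$, by the definition of $f^N$. Let $\phi:\mathfrak H\to\mathbb R$ be $1$-Lipschitz and put $G=\phi(F(u,\cdot))$. Gaussian concentration (Ledoux, 2001) gives
$$\int e^{t(G-\int Gd\mu)}\,d\mu\le e^{t^2\lambda^2/2},\qquad t\in\mathbb R,\qquad\lambda=CRN^{-2}.$$
We use the entropy inequality $\int\psi\,d\mu_U\le H+\log\int e^\psi d\mu$ and optimise over $t$. For $u=U$ this yields
$$\int G\,d\mu_U\le\int G\,d\mu+\lambda\sqrt{2H}. \tag{3.3}$$

Taking the supremum over linear $\phi$ gives $\|\mathrm E_f[F(U,Z^\perp)\,|\,U]\|_2\le\lambda\sqrt{2H}$. Part (a) follows from Lemma 3.1 and (3.2).

For (b) take $\phi=\|\mathcal P\cdot\|_2$. Each coordinate of $\mathcal PF(u,\cdot)$ is centred under $\mu$ with variance at most $\lambda^2$, so $\int G\,d\mu\le\lambda\sqrt k$. Conclude by (3.3), Lemma 3.1 and (3.2). ∎

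#### Step 4: Conclusion

*Proof of Theorem 2.2.* The processes $U$ and $S_N\tilde W$ generate the same filtration $(\mathcal F_t^U)$. Put $\hat r_t=\mathrm E_f[r_t\,|\,\mathcal F_t^U]$ and $\mathcal Q=\|\hat r\|_2^2$. By the innovation theorem (Liptser and Shiryaev, 2001, Chapter 7), $I=S_N\tilde W-\int_0^\cdot\hat r_t\,dt$ is an $(\mathcal F^U_t)$-Wiener process under $\mathrm P_f$, and
$$\log D_U=\int_0^T\langle\hat r_t,dI_t\rangle+\frac{\mathcal Q}2=\int_0^T\langle\hat r_t,d\tilde W_t\rangle-\frac{\mathcal Q}2. \tag{3.4}$$

Let $a_t=\|\mathrm E_f[r_t\,|\,U]\|^2_{L^2(\mathbb T^d)}$. Jensen's inequality gives $\mathcal Q\le\int_0^T\mathrm E_f[a_t\,|\,\mathcal F_t^U]\,dt$. By the convexity inequality for dual projections (Dellacherie and Meyer, 1982, Chapter VI), the $L^p$-norm of this integral is at most $p\,[\int_0^Ta_t\,dt]_p$. Lemma 3.2(a) therefore gives
$$[\mathcal Q]_p\le e^{-1}p^2\delta_N^2$$
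if the constant in $\delta_N$ is large enough. Since the relative entropy equals $\mathrm E_f[\mathcal Q]/2$, this proves (a).

For (b) put $v=x^2\delta_N^2\le1$. Markov's inequality with $p=x$ gives $\mathrm P_f^N(\mathcal Q\ge v)\le e^{-x}$. Stop the density process of $\mathrm Q^N_f$ with respect to $\mathrm P_f^N$ when $\int_0^t\|\hat r_u\|^2du$ reaches $v$. The stopped density has second moment at most $e^v$. The Cauchy–Schwarz inequality then gives $\mathrm Q_f^N(\mathcal Q\ge v)\le e^{1/2}e^{-x/2}$.

Bernstein's inequality for a continuous martingale $M$ started at zero states that
$$\mathrm P(|M_T|>z,\ \langle M\rangle_T\le v)\le2e^{-z^2/(2v)}. \tag{3.5}$$
Apply it with $z=x^{3/2}\delta_N\ge v$ to the two stochastic integrals in (3.4), under $\mathrm P_f^N$ and $\mathrm Q_f^N$ respectively. Adding the four bounds proves (b). ∎

## 4 Proofs for Sections 2.5 and 2.6

Let $P_K$ and $P_K^L$ be the orthogonal projections of $H^1_0$ onto $V_K$ for $(\cdot,\cdot)_1$ and $A$, respectively. Then $(P_Kg)'=\pi_Kg'$, where $\pi_K$ is the cellwise $L^2$-projection onto polynomials of degree less than $m$.

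Fix $0<\theta<\min(1/2,\beta-1)$. We use the standard inverse and approximation inequalities
$$|g|_{1+\theta}\lesssim K^\theta|g|_1,\qquad\|g'\|_\infty\lesssim\sqrt K|g|_1,\qquad g\in V_K, \tag{4.1}$$
$$\|(f-P_Kf)'\|_\infty\lesssim K^{1-\beta},\qquad|f-P_Kf|_{1+\theta}\lesssim K^{1+\theta-\beta},\qquad f\in\Theta_{\beta,R}. \tag{4.2}$$
The first follows from $\|g'(\cdot+z)-g'\|^2_{L^2}\lesssim\min(1,K|z|)|g|_1^2$. The last follows by applying the first to each $P_{2K}f-P_Kf$ and summing. With Proposition 2.3 they show that $f_K=P_K^Lf$ satisfies
$$|f-f_K|_1\le\mathcal CK^{1-\beta},\qquad|f-f_K|_{1+\theta}\le\mathcal CK^{1+\theta-\beta}. \tag{4.3}$$

Choose an orthonormal basis $(\chi_{j,i})_{j\ge-1}$ of $(H^1_0,|\cdot|_1)$ as follows. Level $j=-1$ spans $V_1$. Level $j\ge0$ spans $V_{2^{j+1}}\ominus V_{2^j}$ and has $m$ functions supported in each cell of length $2^{-j}$. Put
$$M_N(h)=n^{-1/2}\int_0^T\langle\Phi(h)_t,dW_t\rangle.$$
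For random $h\in V_K$ this is defined by linearity. The dual norm on $(V_K,|\cdot|_1)$ is $|\cdot|_*$.

*Proof of Theorem 2.5.* Choose $s\in(\gamma\theta,\alpha\theta)$ if $d=3$. In both dimensions $\eta=\rho_NK^\theta\to0$. Theorem 2.4, (4.1) and (4.3) give, for $g,h\in V_K$,
$$|(A_N-A)(g,h)|\le\mathcal C\eta|g|_1|h|_1,\qquad|A_N(f-f_K,h)|\le\mathcal C\eta K^{1-\beta}|h|_1. \tag{4.4}$$
The second bound uses $A(f-f_K,h)=0$. In particular, with probability tending to one, $A/2\le A_N\le2A$ on $V_K$.

The martingale defining $M_N(h)$ has quadratic variation $A_N(h,h)$. Restrict to an event of arbitrarily high probability on which $A_N(\chi,\chi)$ is bounded by one constant for all basis functions $\chi\in V_K$. Integrating (3.5), and separately taking a union bound, gives
$$|M_N|_*\le\mathcal C\sqrt K,\qquad|M_N(\chi_{j,i})|\le\mathcal C\sqrt{j+2}\quad\text{for all }\chi_{j,i}\in V_K. \tag{4.5}$$

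Put $e=\sqrt n(\hat f-f_K)$. Inserting (3.1) into (2.4) gives
$$A_N(e,h)+n^{-1}(e,h)_1=M_N(h)+\mathcal R(h),\qquad h\in V_K, \tag{4.6}$$
where
$$\mathcal R(h)=\sqrt nA_N(f-f_K,h)-n^{-1/2}(f_K,h)_1+n^{-1/2}\langle\Phi(h),r\rangle_{\mathfrak H}.$$
The last term is bounded by $A_N(h,h)^{1/2}\|\mathcal Pr\|_2$, where $\mathcal P$ projects onto $\Phi(V_K)$. Lemma 3.2(b) and $K\lesssim N$ give $\|\mathcal Pr\|_2=o_{\mathrm P}(1)$. Thus
$$|\mathcal R|_*\le\mathcal C\sqrt n\,\eta K^{1-\beta}+o_{\mathrm P}(1). \tag{4.7}$$

Taking $h=e$ in (4.6) gives $|e|_1=O_{\mathrm P}(\sqrt n\varepsilon_N)$, and (4.3) proves the claim for $\hat f$. The posterior expectation of $|g-\hat f|_1^2$ is the trace of the inverse precision, which is $O_{\mathrm P}(K/n)$. Markov's inequality completes the proof. All bounds are uniform in $f$. ∎

*Proof of Theorem 2.7.* Let $\mathsf p_g$ and $\mathsf q_g$ be the densities of $\mathrm P_g^N$ and $\mathrm Q_g^N$ with respect to $\mathrm Q_0^N$, and put $\mathcal B=V_K\cap\mathcal L_{\log N}$. By Theorem 2.2(a), statements in probability about $U$ transfer between $\mathrm P^N_f$ and $\mathrm Q^N_f$. We work under the latter.

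By (4.1) and (4.2), $\|g'\|_\infty\lesssim1+\sqrt K|g-P_Kf|_1$ for $g\in V_K$. The assumptions give $\sqrt K\varepsilon_N=o(\log N)$. Theorem 2.5 therefore implies $\Pi(\mathcal B\,|\,U)\to1$.

Next we bound the evidence from below, as in Ghosal, Ghosh and van der Vaart (2000). The ball $\{g\in V_K:|g-P_Kf|_1\le n^{-1/2}\}$ has prior mass at least $e^{-CK\log N}$. On this ball $A_N(g-f,g-f)=O_{\mathrm P}(\varepsilon_N^2)$ uniformly, by Theorem 2.4. Let $\bar\Pi$ be the prior conditioned on the ball and $\bar g$ its mean. Jensen's inequality and (3.5) give
$$\log\int\frac{\mathsf q_g}{\mathsf q_f}\,d\bar\Pi(g)\ge\int_0^T\langle\Phi(\bar g-f)_t,d\tilde W_t\rangle-O_{\mathrm P}(n\varepsilon_N^2)\ge-O_{\mathrm P}(n\varepsilon_N^2).$$
With $b_N=n\varepsilon_N^2\log^2N$ it follows that, with probability tending to one,
$$\int\mathsf q_g\,d\Pi(g)\ge e^{-b_N}\mathsf q_f. \tag{4.8}$$

Apply Theorem 2.2(b) to each $g\in\mathcal B$, with $R=\log N$ and $x=4b_N$. Call the exceptional event $E_g$. For $d=2$, $b_N$ is bounded by a power of $\log N$. For $d=3$, $b_N\lesssim N^{1-c}$ for some $c>0$. In both cases $x^{3/2}\delta_N\to0$, so that
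$$\int_{\mathcal B}|\mathsf p_g-\mathsf q_g|\,d\Pi\le o(1)\int\mathsf q_g\,d\Pi+\int_{\mathcal B}(\mathsf p_g+\mathsf q_g)\mathbb 1_{E_g}\,d\Pi.$$
After division by $\mathsf q_f$, the last term has $\mathrm Q_f^N$-expectation at most $7e^{-2b_N}$. Together with (4.8) and $\Pi(\mathcal B\,|\,U)\to1$, this yields
$$\int|\mathbb 1_{\mathcal B}\,\mathsf p_g-\mathsf q_g|\,d\Pi=o_{\mathrm P}(1)\int\mathsf q_g\,d\Pi.$$
Normalising proves the theorem. ∎

The passage to the supremum norm uses the Green function of $A$. For $x\in[0,1]$ define $\psi_x\in H_0^1$ by
$$\psi_x'=\frac{\mathbb 1_{[0,x]}-\Lambda(x)/\Lambda(1)}{L}\quad\text{on }(0,1).$$
Then $A(\psi_x,g)=g(x)$ for all $g\in H_0^1$, and
$$A(\psi_x,\psi_{x'})=\Lambda(x\wedge x')-\Lambda(x)\Lambda(x')/\Lambda(1).$$
This is the conditional covariance of $\mathbb G$. Let $\mathbb M$ be, conditionally on $W$, an isonormal Gaussian process on $(H_0^1,A)$. We may then take $\mathbb G(x)=\mathbb M(\psi_x)$. Note that $\mathbb M$ also satisfies (4.5).

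**Lemma 4.1.** We have $\sup_x|\psi_x-P_K\psi_x|_1\le\mathcal CK^{-1/2}$. Moreover, for some $c>0$, for $M\in\{M_N,\mathbb M\}$ and simultaneously for all dyadic $K_0\le K$,
$$\sup_x|M(P_K^L\psi_x-P_K\psi_x)|=o_{\mathrm P}(1),\qquad\sup_x|M(P_K\psi_x-P_{K_0}\psi_x)|\le\mathcal CK_0^{-c}.$$

*Proof.* Proposition 2.3 gives $\|1/L\|_{H^\varsigma(0,1)}\le\mathcal C$, and hence $\|(1-\pi_K)L^{-1}\|_{L^2}\le\mathcal CK^{-\varsigma}$. On all cells but one, $\psi_x'$ equals $1/L$ times a constant in $[-1,1]$. On the remaining cell it is bounded by $\mathcal C$. This proves the first claim.

The same distinction at level $j\ge0$, together with the Cauchy–Schwarz inequality, gives
$$\sum_i|(\psi_x,\chi_{j,i})_1|\le\mathcal C\big(2^{j/2}2^{-j\varsigma}+2^{-j/2}\big).$$
As $\varsigma>1/2$, the last claim follows from (4.5).

For the second claim we use the superapproximation argument of Nitsche and Schatz (1974). Let $u=(P_K^L-P_K)\psi_x$ and let $\bar L$ be the cellwise average of $L$. Since $u'\bar L$ lies in the range of $\pi_K$,
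$$A(u,u)=A(\psi_x-P_K\psi_x,u)=\int_0^1(\psi_x'-\pi_K\psi_x')\,u'\,(L-\bar L).$$
Thus $|u|_1\le\mathcal CK^{-1/2}\|L-\bar L\|_{L^\infty(0,1)}$. Conclude by the continuity of $L$ and $|M|_*\le\mathcal C\sqrt K$. ∎

*Proof of Theorem 2.8.* We can arrange that
$$\eta\sqrt K\to0,\qquad\sqrt nK^{1/2-\beta}\to0. \tag{4.9}$$
The second limit is the condition $\gamma>1/(2\beta-1)$. For the first, take $\theta$ small if $d=2$. If $d=3$, then $\beta>3/2$, and we take $\theta$ close to $1/2$ and $s$ close to $\alpha/2$.

(b) By (4.3), Lemma 4.1 and (4.9), uniformly in $x$,
$$\sqrt n|(f-f_K)(x)|=\sqrt n|A(f-f_K,\psi_x-P_K\psi_x)|\le\mathcal C\sqrt nK^{1/2-\beta}=o_{\mathrm P}(1).$$
By (4.7) and (4.9), $|\mathcal R|_*=o_{\mathrm P}(1)$, and so $|e|_1=O_{\mathrm P}(\sqrt K)$. Then (4.4), (4.6) and (4.9) give $|A(e,\cdot)-M_N|_*=o_{\mathrm P}(1)$. Evaluate this at $P_K^L\psi_x$ and use Lemma 4.1 to obtain
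$$\sup_x\big|\sqrt n(\hat f-f)(x)-M_N(P_{K_0}\psi_x)\big|\le\mathcal CK_0^{-c}+o_{\mathrm P}(1). \tag{4.10}$$

For fixed $K_0$ we claim that $M_N\to\mathbb M$ stably on $V_{K_0}$. By Theorem IX.7.3 of Jacod and Shiryaev (2003), it suffices to check two conditions at each time $t$. The quadratic covariations of the martingales defining $M_N$ must converge in probability, and their covariations with every bounded martingale must tend to zero.

The first condition is Theorem 2.4 with $t$ in place of $T$. For the second, represent the bounded martingale as a constant plus $\int\langle\phi,dW\rangle$, and split $\phi=S_k\phi+(\phi-S_k\phi)$. For each $k$ the covariation is bounded by
$$C_kn^{-1/2}\|h\|_\infty\|\phi\|_2+A_N(h,h)^{1/2}\|\phi-S_k\phi\|_2,$$
so it tends to zero in probability.

The coefficients of $P_{K_0}\psi_x$ are continuous in $x$ and are random variables of the original space. Hence $M_N(P_{K_0}\psi_\cdot)\to\mathbb M(P_{K_0}\psi_\cdot)$ stably in $C([0,1])$. By Lemma 4.1, $\mathbb M(P_{K_0}\psi_\cdot)\to\mathbb G$ uniformly in probability as $K_0\to\infty$. With (4.10) this proves (b).

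(a) The conditions of Theorem 2.7 hold, so it suffices to treat the Galerkin posterior. Under it, $\sqrt n(g-\hat f)$ is centred Gaussian on $V_K$ with precision $A_N+n^{-1}(\cdot,\cdot)_1$. Given $X$, the function $x\mapsto\mathbb M(P_K^L\psi_x)$ is centred Gaussian on $V_K$ with precision $A$.

By (4.4), the eigenvalues of the first precision relative to the second are $1+O_{\mathrm P}(\eta+1/n)$. The relative entropy between the two laws is therefore $O_{\mathrm P}(K(\eta+1/n)^2)=o_{\mathrm P}(1)$. Finally, $\mathbb M(P_K^L\psi_\cdot)\to\mathbb G$ uniformly in probability by Lemma 4.1. ∎

## Appendix A. Remaining proofs for the statistical results

By Theorem 2.2(a), it suffices to prove both propositions for the family $(\mathrm Q^N_f)$.

*Proof of Proposition 2.6.* We have $\mathrm{KL}(\mathrm Q_g^N\|\mathrm Q_0^N)=\frac12\mathrm E_{\mathrm Q_g^N}\|\Phi(g)\|_2^2$. Let $g\in\mathcal L_R$. Under $\mathrm Q^N_g$, the process $U$ is $S_NZ$ plus a process bounded in $H^1(\mathbb T^d)$. Hence $\mathrm E\|U(\cdot+z)-U\|_2^2\lesssim|z|^{2\alpha}$ by (B.1). With the Littlewood–Paley blocks of Section B.3,
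$$\mathrm E\|\Phi(g)\|_2^2\lesssim\sum_{2^j\lesssim N}2^{2j\kappa}\,\mathrm E\|\Delta_jg^N(U)\|_2^2\lesssim\|g'\|^2_\infty\sum_{2^j\lesssim N}2^{j(d-2)}\lesssim n\|g'\|_\infty^2.$$

Fix a nonzero $\phi\in C_c^\infty(0,1)$ and put $k=\lceil n^{1/(2\beta-1)}\rceil$. For small $c$ the functions
$$g_\omega=ck^{-\beta}\sum_{i=0}^{k-1}\omega_i\,\phi(k\,\cdot-i),\qquad\omega\in\{0,1\}^k,$$
lie in $\Theta_{\beta,R}$, and $\mathrm{KL}(\mathrm Q^N_{g_\omega}\|\mathrm Q_0^N)\lesssim c^2k$. The Varshamov–Gilbert lemma selects $2^{k/8}$ of them whose derivatives have $L^2$-distance $\gtrsim k^{1-\beta}$ from each other and from zero. For small $c$ the relative entropies are below one tenth of the logarithm of their number. Theorem 2.5 of Tsybakov (2009) then gives the lower bound $n^{-(\beta-1)/(2\beta-1)}$.

For the bounds involving $\xi_N$, let $\xi=C_1\xi_N$ and $g(x)=c\xi^{-\beta}\phi(x)\sin(\xi x)$. For small $c$ we have $g\in\Theta_{\beta,R}$, $|g|_1\sim\xi^{1-\beta}$ and $\|g\|_\infty\sim\xi^{-\beta}$. Splitting the Fourier integral at $\xi/2$ gives, for every $p$,
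$$\|g_t^N\|_\infty\lesssim_p e^{-\sigma_N^2(t)\xi^2/8}+\xi^{-p}.$$
For $t\ge N^{-2}$ we have $\sigma_N(t)\gtrsim N^{-\alpha}$, so this is $O(N^{-\kappa-1})$ when $C_1$ and $p$ are large. For $t<N^{-2}$ we use $\|g^N_t\|_\infty\le\|g\|_\infty$. Therefore
$$\|\Phi(g)\|_2^2\lesssim N^{2\kappa}\big(N^{-2}\xi^{-2\beta}+N^{-2\kappa-2}\big)\lesssim N^{d-4}\to0.$$
No test can separate $g$ from $0$ asymptotically, and the remaining bounds follow. ∎

*Proof of Proposition 2.10.* Let $\mathcal H\subset C_c^\infty(0,1)$ be a finite-dimensional subspace. For $g\in\mathcal H$, (3.1) gives
$$\ell_N(f+g/\sqrt n)-\ell_N(f)=M_N(g)+n^{-1/2}\langle\Phi(g),r\rangle_{\mathfrak H}-\tfrac12A_N(g,g).$$
The middle term is $o_{\mathrm P}(1)$ by Lemma 3.2(b). As in the proof of Theorem 2.8, $(M_N,A_N)\to(\mathbb M,A)$ stably on $\mathcal H$. The local family is thus locally asymptotically mixed normal, with almost surely positive definite information $A$.

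For such families and bounded, symmetric, quasi-convex losses, the local asymptotic minimax risk is at least the expected loss of a conditionally centred Gaussian vector with precision $A$ (Jeganathan, 1983; Le Cam and Yang, 2000, Section 6.6).

Fix distinct $x_1,\dots,x_k\in(0,1)$, and take $\mathcal H$ so large that evaluation at these points maps onto $\mathbb R^k$. Every estimator of these values is then the image of an $\mathcal H$-valued estimator. We obtain the lower bound $\mathrm Ew(\max_i|\mathbb M(P^L_{\mathcal H}\psi_{x_i})|)$, where $P^L_{\mathcal H}$ is the $A$-orthogonal projection onto $\mathcal H$. Let $\mathcal H$ increase to a dense subspace of $H_0^1$, and then let the points become dense in $[0,1]$. ∎

## Appendix B. Probabilistic results

### B.1 Properties of the solution

Write $X=Z+Y$ with
$$Z_t=\int_0^te^{(t-u)\Delta}B\,dW_u,\qquad Y_t=e^{t\Delta}X_0+\int_0^te^{(t-u)\Delta}f(X_u)\,du.$$
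The Gaussian field $Z_t$ is stationary in space. Its $k$-th mode has variance $(1+|k|^2)^{-\kappa}c_k(t)$, where $c_k(t)=\int_0^te^{-2|k|^2u}du$. Summation gives
$$\mathrm E|Z_t(y)-Z_{t'}(y')|^2\lesssim(|t-t'|^{1/2}+|y-y'|)^{2\alpha},\qquad\operatorname{Var}Z_t(y)\sim t^\alpha. \tag{B.1}$$
By Kolmogorov's criterion, the parabolic $a$-Hölder norm of $Z$ has all moments for each $a<\alpha$. As $\|f\|_\infty\le R$, the smoothing of the heat semigroup gives the deterministic bounds
$$\|Y_t\|_{C^{1+\alpha}}\le CR,\qquad\|Y_t-Y_{t'}\|_\infty\le CR|t-t'|^{1/2},\qquad\|Y_t-X_0\|_\infty\le CRt. \tag{B.2}$$

### B.2 The occupation density

We combine the Fourier method of Berman (1969) with the freezing argument of Fournier and Printems (2010).

*Proof of Proposition 2.3.* For a time interval $I$ put $\hat L_I(\xi)=\int_I\int e^{i\xi X_t(y)}\,dy\,dt$.

**Step 1 (Decay of the Fourier transform).** Let $0<\tau\le1$ and $t_0\le t\le t_0+2\tau$. Freeze the drift on $[t_0,t]$ at $f(X_{t_0}(y))$. Then $X_t(y)$ is the sum of an $\mathcal F_{t_0}$-measurable term, the independent Gaussian term
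$$\zeta_t(y)=\Big(\int_{t_0}^te^{(t-u)\Delta}B\,dW_u\Big)(y),$$
and an error with first absolute moment $\lesssim\tau^{1+\alpha/2}$, by (B.1) and (B.2).

Let $t'\le t$. If $t-t'\ge\tau$, take $t_0=t-\tau$. Then $X_{t'}$ is $\mathcal F_{t_0}$-measurable and $\operatorname{Var}\zeta_t(y)\gtrsim\tau^\alpha$.

If $t-t'<\tau\le t'$ and $|y-y'|_\infty\ge\sqrt\tau$, take $t_0=t'-\tau$ and $J=\lceil\pi/\sqrt\tau\rceil$. Using $|pe^{i\phi}-q|^2\ge2pq(1-\cos\phi)$ for $p,q\ge0$, we get
$$\operatorname{Var}(\zeta_t(y)-\zeta_{t'}(y'))\gtrsim\tau^{1+\kappa}\sum_{|k|_\infty\le J}\big(1-\cos(k\cdot(y-y'))\big)\gtrsim\tau^\alpha.$$
Indeed, the sum of the cosines is a product of Dirichlet kernels, one of which has modulus at most $\pi/\sqrt\tau\le J$.

In both cases
$$|\mathrm Ee^{i\xi(X_t(y)-X_{t'}(y'))}|\le e^{-c\xi^2\tau^\alpha}+C|\xi|\tau^{1+\alpha/2}.$$
Fix $b\in(\alpha,1)$. For $|\xi|\ge1$ choose $\tau=|\xi|^{-2/b'}$ with $b'\in(\alpha,b)$ close to $\alpha$. The last bound is then $\lesssim|\xi|^{-2/b}$. Adding the measure of the excluded pairs of points gives
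$$\mathrm E|\hat L_I(\xi)|^2\lesssim|\xi|^{-2/b}$$
for every $I$, and more precisely
$$\mathrm E|\hat L_I(\xi)|^2\lesssim|I|^2|\xi|^{-2/b}+|I||\xi|^{-(2+d)/b}\qquad\text{if }\inf I\ge|\xi|^{-2/b}. \tag{B.3}$$
The first bound shows that the occupation densities $L_I$ exist, with $\mathrm E\|L_I\|^2_{H^\varsigma}\lesssim1$ for $\varsigma<1/b-1/2$. This range includes some $\varsigma\in(1/2,1)$, so they are continuous.

**Step 2 (Reduction to a Gaussian functional).** Let $I=[u,2u]$ and $\epsilon=u^{b/2}$, where $u\downarrow0$. Choose a real Schwartz function $\phi$ with $0\le\hat\phi\le1$ and $\hat\phi=1$ on $[-1,1]$. Put $\phi_\epsilon=\epsilon^{-1}\phi(\cdot/\epsilon)$. By (B.3) and $d\ge2$,
$$\mathrm E\|L_I-L_I*\phi_\epsilon\|_\infty\lesssim\int_{|\xi|>1/\epsilon}\mathrm E|\hat L_I(\xi)|\,d\xi\lesssim u\big(u^{(1-b)/2}+u^{d/4-b/2}\big)=o(u).$$
By (B.2), $L_I*\phi_\epsilon$ differs uniformly by $O(u^2\epsilon^{-2})=o(u)$ from
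$$F(x)=\int_I\int\phi_\epsilon(x-X_0(y)-Z_t(y))\,dy\,dt.$$

Let $\varphi_t$ be the Gaussian density of $Z_t(y)$. Its variance is of order $u^\alpha$, which exceeds $\epsilon^2$ by a power of $1/u$. Hence $\|\phi_\epsilon*\varphi_t-\varphi_t\|_\infty\to0$ uniformly in $t\in I$. The lower bound in (2.1) now gives $\mathrm EF(x)\ge cu$ for all $x\in[0,1]$ and small $u$.

**Step 3 (Positivity).** Let $1/q=1/2+\kappa/d=1-(1-\alpha)/d$. By the Sobolev embedding, $B$ maps $L^q(\mathbb T^d)$ boundedly into $L^2(\mathbb T^d)$. With the upper bound in (2.1), the Malliavin derivative of $F(x)$ satisfies
$$\|\mathcal DF(x)\|_2\lesssim u^{3/2}\sup_{t\in I}\|\phi_\epsilon'(x-X_0-Z_t)\|_{L^q}\lesssim u^{3/2}\epsilon^{-2}\Big(\epsilon+\sup_{t\in I}\|Z_t\|_\infty\Big)^{1/q}.$$
The Gaussian $L^p$-Poincaré inequality (Pisier, 1986) therefore gives, for all $p$ and $a<\alpha$,
$$\big(\mathrm E|F(x)-\mathrm EF(x)|^p\big)^{1/p}\lesssim_p u^{3/2-b+a/(2q)}.$$
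As $a,b\to\alpha$, the exponent tends to $1+(1-\alpha)(1-\alpha/d)/2$. Fix $a$ and $b$ for which it exceeds one.

The function $F$ has Lipschitz constant $O(u^{1-b})$. A union bound over a grid of mesh $u$, with $p$ large, gives $\sup_{[0,1]}|F-\mathrm EF|=o_{\mathrm P}(u)$. Since $L\ge L_I$,
$$\sup_{f\in\mathcal L_R}\mathrm P_f\Big(\min_{[0,1]}L<cu/2\Big)\to0,\qquad u\downarrow0.\qquad∎$$

### B.3 Convergence of the information

Let $(\Delta_j)_{j\ge-1}$ be smooth Littlewood–Paley blocks in space, with Fourier supports in $\{|k|\le2^{j+2}\}$. For $j\ge0$, the operator $B^{-1}\Delta_j$ is convolution with a kernel $k_j$ on $\mathbb R^d$ satisfying
$$\int k_j=0,\qquad\int|k_j(z)||z|^v\,dz\lesssim_v2^{j(\kappa-v)},\quad v\ge0. \tag{B.4}$$
The same holds for $\Delta_j$ with $\kappa$ replaced by zero.

*Proof of Theorem 2.4.* Choose $a<\alpha$ with $a(1+\theta)>\alpha+s$. In particular $a\theta>s$. The operator $S_N$ has norm $O(\log^dN)$ on $C(\mathbb T^d)$, and it is bounded on $L^p$ uniformly in $N$ for $1<p<\infty$. Section B.1 and Jackson's inequality give
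$$|U_t(y-z)-X_t(y)|+\sigma_N(t)\le\mathcal C(|z|^a+N^{-a}). \tag{B.5}$$

**Step 1 (Regularity of $w=g'(X)$).** Put
$$D(x)^2=\int|g'(x+v)-g'(x)|^2|v|^{-1-2\theta}\,dv.$$
As $L$ is bounded, $w$ is defined almost everywhere, $\|w\|_2\le\mathcal C|g|_1$ and $\|D(X)\|_2\le\mathcal C|g|_{1+\theta}$. By the Cauchy–Schwarz inequality, the average of $|g'-g'(x)|$ between $x$ and $x'$ is at most $|x-x'|^\theta D(x)$. Hence
$$|g(x')-g(x)-g'(x)(x'-x)|\le|x'-x|^{1+\theta}D(x), \tag{B.6}$$
$$|g'(x')-g'(x)|\le|x'-x|^\theta(D(x)+D(x')).$$
The second inequality gives $\|w(\cdot+z)-w\|_2\le\mathcal C|z|^{a\theta}|g|_{1+\theta}$. With $1/q_0=1/2-\theta$, the Sobolev embedding on $\mathbb R$ gives $\|w\|_{q_0}\le\mathcal C|g|_{1+\theta}$. By interpolation there is $q\in(2,q_0)$ such that
$$\|w\|_q+\sup_z|z|^{-s}\|w(\cdot+z)-w\|_q\le\mathcal C|g|_{1+\theta}. \tag{B.7}$$
Define $p$ by $1/p=1/2-1/q$.

**Step 2 (Linearisation).** We claim that
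$$\|\Phi(g)-w\,\Gamma Z\|_2\le\mathcal C\sqrt n\rho_N|g|_{1+\theta}. \tag{B.8}$$
Apply (B.6) with $x=X_t(y)$ and $x'=U_t(y-z)+\sigma_N(t)\zeta$. Average over the standard normal variable $\zeta$ and integrate against $k_j(z)$. By (B.4) and (B.5), for $1\le2^j\lesssim N$,
$$\|B^{-1}\Delta_jg^N(U)-w\,B^{-1}\Delta_jU\|_2\le\mathcal C2^{j(\kappa-a(1+\theta))}|g|_{1+\theta}\le\mathcal C2^{j(d/2-1-s)}|g|_{1+\theta}.$$
For $j=-1$, each term on the left is bounded by $\mathcal C|g|_{1+\theta}$. Sum over enough blocks to cover $\{|k|_\infty\le N\}$ and apply $S_N$. This gives
$$\|\Phi(g)-S_N(w\,\Gamma X)\|_2\le\mathcal C\sqrt n\rho_N|g|_{1+\theta}.$$
Since $\kappa<1+\alpha$, (B.2) gives $\|\Gamma Y\|_p\lesssim1$. We may therefore replace $\Gamma X$ by $\Gamma Z$.

It remains to bound $(w\,\Gamma Z)^\perp$. Let $\zeta_j$ be the part of $\Gamma Z$ with frequencies $|k|_\infty>N-2^{j+2}$. Comparing Fourier supports shows that
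$$(w\,\Gamma Z)^\perp=\sum_j(\Delta_jw\cdot\zeta_j)^\perp.$$
The modes of $\Gamma Z_t$ have variances $c_k(t)\lesssim(1+|k|)^{-2}$, so $\zeta_j$ has pointwise variance $\lesssim n\min(1,2^j/N)$. By (B.7) and $s<1/2$,
$$\|(w\,\Gamma Z)^\perp\|_2\le\mathcal C|g|_{1+\theta}\sum_j2^{-js}\|\zeta_j\|_p,\qquad\mathrm E\sum_j2^{-js}\|\zeta_j\|_p\lesssim\sqrt nN^{-s}.$$
Since $N^{-s}\lesssim\rho_N$, this proves (B.8).

**Step 3 (Averaging $(\Gamma Z)^2$).** Put $\omega=g'(X)h'(X)$ and $E=|g|_{1+\theta}|h|_1+|g|_1|h|_{1+\theta}$. The space-time integral of $\omega$ is $A(g,h)$. We claim that
$$\Big|\int_0^T\!\!\int\omega\,\big((\Gamma Z)^2-n\big)\Big|\le\mathcal Cn\rho_NE. \tag{B.9}$$

Let $\mathcal Z=(\Gamma Z)^2-\mathrm E(\Gamma Z)^2$. Wick's formula gives
$$\mathrm E|\Delta_j\mathcal Z_t(y)|^2\lesssim\sum_{\substack{|k|_\infty,|l|_\infty\le N\\|k+l|\le2^{j+2}}}c_k(t)c_l(t)\lesssim\begin{cases}n(j+2),&d=2,\\ n2^j,&d=3.\end{cases}$$
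Only blocks with $2^j\lesssim N$ are nonzero. Hypercontractivity therefore yields
$$\mathrm E\sum_j2^{-js}\|\Delta_j\mathcal Z\|_p\lesssim n\rho_N.$$
The conjugate exponent of $p$ satisfies $1/p'=1/2+1/q$. By (B.7) and Hölder's inequality, $\|\omega\|_{p'}\le\mathcal CE$ and $\|\omega(\cdot+z)-\omega\|_{p'}\le\mathcal C|z|^sE$. Thus $\|\Delta_j\omega\|_{p'}\le\mathcal C2^{-js}E$. Summing over neighbouring blocks gives $|\iint\omega\mathcal Z|\le\mathcal Cn\rho_NE$.

For the mean we have
$$|\mathrm E(\Gamma Z_t(y))^2-n|\le T+\sum_{0<|k|_\infty\le N}\frac{e^{-2|k|^2t}}{2|k|^2}\lesssim t^{-s/2}\sum_{0<|k|_\infty\le N}|k|^{-2-s}\lesssim t^{-s/2}n\rho_N.$$
Here $t^{-s/2}\in L^{1/\theta}(0,T)$ and $1/2+1/q_0+\theta=1$. Hölder's inequality completes the proof of (B.9).

**Step 4 (Conclusion).** Taking $h=g$ in (B.9) gives
$$n^{-1/2}\|w\,\Gamma Z\|_2\le\mathcal C(|g|_1+\rho_N|g|_{1+\theta}).$$
Insert (B.8) for both $g$ and $h$ into $A_N(g,h)$. Bound the cross terms by the Cauchy–Schwarz inequality and the last display, and the main term by (B.9). This gives the assertion. ∎
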